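\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\epsilon}
\begin{document}

\title{Highly Damped Quasinormal Modes of Kerr-Newman Black Holes:\\
The Coupled Gravitational and Electromagnetic Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highly damped quasinormal modes of the coupled
gravitational and electromagnetic perturbations of every rotating
subextremal Kerr-Newman black hole, on the prolate angular branches.
We prove that the frequencies have a complete asymptotic expansion in
the inverse overtone number, and give the leading terms as elliptic
integrals. There are two families, whose real parts tend to
$-m\varpi\pm\varpi_Q$. The first term is the one known from Kerr and
from scalar test fields. The second is strictly positive whenever the
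hole has both charge and spin. The asymptotic real part therefore
depends on the perturbing field and is not proportional to $m$. For
small charge the splitting appears through a square-root transition
near the overtone number $6M^2/(aQ)$.
\end{abstract}

\maketitle

\section{Introduction}

The quasinormal modes (QNMs) of a black hole form sequences of
increasing damping. Hod \cite{hod} suggested that the limiting real
part of their frequencies fixes the quantum of horizon area. This
requires a limit that belongs to the geometry, and not to the field used
to probe it. For Reissner-Nordstr\"om holes the two
gravito-electromagnetic sectors do have the same asymptotic spectrum
\cite{mn,bk}. For Kerr holes, Berti, Cardoso and Yoshida \cite{bcy}
found numerically that the real part tends to a multiple of the
azimuthal number $m$, independent of the spin of the field and of the
angular index. Their data suggested corrections of order $1/n$, where
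$n$ is the overtone number.

Keshet and Hod \cite{kh} explained these findings by a complex
Bohr-Sommerfeld rule, developed further in \cite{kn,kt}. Hatsuda
\cite{hat1} has computed the Kerr expansion to arbitrary order in $1/n$,
assuming that the rule extends to all orders, and has described its
crossover to the Schwarzschild spectrum \cite{hat2}.

Less is known when charge and spin are both present. In that case the
analysis of \cite{kh,kn} covers only a scalar test field, and the high
overtones studied in \cite{ss} are those of the Dudley-Finley
approximation, which drops the coupling between gravitational and
electromagnetic waves. The coupled equations \cite{chandra,dgs} were
separated only recently, by Hintz \cite{hintz}. Their modes are now being
computed \cite{dch,zz}, but to our knowledge their highly damped limit
has not been found. We derive it here from the boundary conditions, with
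error estimates.

Let $a>0$, $Q\ge0$ and $a^2+Q^2<M^2$. Perturbations are proportional to
$e^{-i\omega t+im\phi}$. Put
\begin{equation}
\Delta=r^2-2Mr+a^2+Q^2,\qquad \Lambda=r^2+a^2,\qquad
q=\Lambda^2-a^2\Delta=r^4+a^2r^2+a^2(2Mr-Q^2).
\end{equation}
The quartic $q$ is negative on a single real interval $(r_1,r_2)$. Define
\begin{equation}
\av{F}=\frac1\pi\int_{r_1}^{r_2}\frac{F\,dr}{\sqrt{-q}},\qquad
\frac1\delta=4M+\av{\frac q\Delta},\qquad
\varpi=a\delta\av{\frac{Q^2-2Mr}{\Delta}},\qquad
\varpi_Q=aQ\delta\av{\frac1r}.
\label{const}
\end{equation}
The last integral is a principal value, and $\varpi_Q=0$ if $Q=0$. As in
\cite{bcy,kh,hat1} we consider the prolate angular branches, defined in
Sec.~\ref{basic}. We prove the following.

(i) The modes are labelled by a sign $\ep=\pm1$, an angular index
$L=0,1,\dots$ and a large integer $n$. Their frequencies have the
asymptotic expansion
\begin{equation}
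\omega_{n}^{\ep}\sim-m\varpi+\ep\,\varpi_Q
-i\delta\left[n+\tfrac12-\left(L+\tfrac12\right)a\av{1}\right]
+\sum_{j\ge1}\frac{\omega^{(j)}}{n^j}.
\label{main}
\end{equation}
The spacing obeys $1/(4M)<\delta<1/(4M-a)$, and $\varpi>0$.

(ii) For every $Q>0$ one has $\varpi_Q>0$. The two families thus have
different limiting real parts, and both differ from the scalar value
$-m\varpi$ of \cite{kh}.

(iii) For small $Q$ the two families separate according to a square-root
law, Eq.~(\ref{cross}), which starts at $n=3M/(2aQ\delta)$.

At $Q=0$ Eq.~(\ref{main}) reduces to the known Kerr formula, with the
sign of $m$ as in \cite{kh}. The new content is the case $Q>0$.

\section{Basic Equations}
\label{basic}

Write $k=i\omega$, $K=\omega\Lambda-am$, $x=\cos\theta$, $z=r-iax$,
$w=r+iax$ and $\xi=ia\sin\theta$. The horizons $r_\pm$ are the zeros of
$\Delta$, and a prime denotes $d/dr$. We need the operators
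\begin{align}
D&=\partial_r-iK/\Delta,&
\mathcal L&=\partial_\theta+m\csc\theta-a\omega\sin\theta+2\cot\theta,
\nonumber\\
D^\dagger&=\Delta\partial_r+iK+2\Delta',&
\mathcal L^\dagger&=\partial_\theta-m\csc\theta+a\omega\sin\theta-\cot\theta,
\end{align}
and the matrices $\tau=\mathrm{diag}(1,-1)$ and
\begin{equation}
\mathbb A=\begin{pmatrix}-\mathcal L&D\\D^\dagger&\mathcal L^\dagger\end{pmatrix},\quad
\mathbb B=\begin{pmatrix}-\mathcal L^\dagger&D\\D^\dagger&\mathcal L\end{pmatrix},\quad
B=\begin{pmatrix}-\xi&1\\-\Delta&-\xi\end{pmatrix},\quad
C=\begin{pmatrix}\xi&1\\-\Delta&\xi\end{pmatrix}.
\end{equation}
Take the Kinnersley tetrad, in the gauge where the Maxwell scalars
$\phi_0$ and $\phi_2$ vanish. Collect the perturbed Weyl scalars and spin
coefficients into the columns $U=(\Psi_0,\sqrt2z\Psi_1)$ and
$V=(\kappa/(\sqrt2z^2),\,w\sigma/z^2)$. Chandrasekhar's equations
\cite{chandra} are
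\begin{equation}
\mathbb AU+\frac3zCU=\left[6\Big(M-\frac{Q^2}{w}\Big)+\frac{2Q^2z}{w^2}\tau\right]V,
\qquad
\mathbb BV+\frac3zBV=\frac{w}{2z^2}(3-\tau)U.
\label{ch}
\end{equation}

Hintz \cite{hintz} discovered that a matrix integrating factor separates
this system, and Motohashi \cite{moto} gave a version regular at $Q=0$.
To fix our conventions we state a form of this separation and verify it.
Put
\begin{equation}
b=\frac{M^2+Q^2}{M^2-Q^2},\quad c=\frac{1-b}2,\quad
\gamma=\sqrt{b^2-1},\quad r_0=\frac{Q^2}M,\quad \varrho=r-r_0,
\end{equation}
and $W=w-r_0$, $Z=(1-c)(z-r_0)=(1-c)z+cM$. Introduce new columns $u,v$ by
\begin{equation}
\hat U\equiv\frac{wU}{2M}=Wu+cBv,\qquad \hat V\equiv zV=Cu+Zv.
\label{map}
\end{equation}
We have $BC=CB=-H$ with $H=zw-M(z+w)+Q^2$, and $ZW+cH=zw$. The inverse
of (\ref{map}) is therefore
\begin{equation}
zw\,u=Z\hat U-cB\hat V,\qquad zw\,v=W\hat V-C\hat U.
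\label{inv}
\end{equation}
Multiplying out the matrices gives $[\mathbb A,w]=\tau C$,
$[\mathbb B,z]=\tau B$ and
\begin{equation}
\mathbb AB+C\mathbb B=2kzw+3(w-M)-(z-M)\tau,\qquad
\mathbb BC+B\mathbb A=2kzw+(w-M)(3-\tau).
\end{equation}
Suppose that
\begin{equation}
\mathbb Au=3(1-c)v-2ck\hat V,\qquad \mathbb Bv=-2k\hat U.
\label{red}
\end{equation}
Apply $\mathbb A$ and $\mathbb B$ to (\ref{map}). The terms containing $k$
cancel by (\ref{inv}), leaving
\[
\mathbb A\hat U=3wv+\tau(\hat V-zv),\qquad
\mathbb B\hat V=(3-\tau)\left[(w-M)u-(1-c)Bv\right].
\]
On the other hand, Eqs.~(\ref{ch}) can be written as
\[
\mathbb A\hat U=\frac3z(W\hat V-C\hat U)+\frac\tau w(C\hat U+r_0\hat V),\qquad
\mathbb B\hat V=\frac{3-\tau}z(M\hat U-B\hat V).
\]
The right-hand sides agree, by (\ref{inv}) and $MW+H=z(w-M)$. Hence
(\ref{red}) implies (\ref{ch}).

Now choose a separation constant $\mu$ and numbers $\gamma_1,\gamma_2$ with
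\begin{equation}
\gamma_1\gamma_2=-\gamma^2,\qquad \mu(\gamma_1+\gamma_2)=3(1+b).
\label{gam}
\end{equation}
Set $P_j=\mu-k\gamma_j\varrho$ and $Y_j=\mu-\gamma_ja\omega x$.
Substitution shows that (\ref{red}) is solved by
$u=\frac12(\gamma_2FS_2,\gamma_1GS_1)$ and $v=(FS_1,GS_2)$, where
$(F,G)=e^{-i\int K dr/\Delta}(f/\Delta^2,g/\Delta)$, provided that the
angular equations
\begin{equation}
(\mathcal L-2ck\xi)S_2=-Y_1S_1,\qquad
(\mathcal L^\dagger+2ck\xi)S_1=Y_2S_2
\label{ang}
\end{equation}
and the radial equations
\begin{equation}
f'+k(b-1)f=P_1g,\qquad
\Delta g'-\left[2iK+\Delta'+k(b-1)\Delta\right]g=P_2f
\label{rad}
\end{equation}
hold. The two solutions of (\ref{gam}) are
\begin{equation}
\gamma_{1}=\eta+\ep\sqrt{\eta^2+\gamma^2},\qquad
\gamma_{2}=\eta-\ep\sqrt{\eta^2+\gamma^2},\qquad
\eta=\frac{3(1+b)}{2\mu}.
\label{eps}
\end{equation}
For $Q>0$ and large $\mu$ we take the square root close to $\gamma$. For
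$Q=0$ we take it equal to $\eta$. Then $\ep=+1$ gives Teukolsky's
equations of spin 1, and $\ep=-1$ gives those of spin 2.

The map (\ref{map}) preserves regularity on the axis and on the future
horizon, as well as the outgoing character of a wave. The boundary
conditions for a separated QNM are thus the following.
The functions $S_se^{im\phi}$ are smooth with spin weight $s$.
The functions $f,g$ are analytic at $r_+$, where the exponents of
(\ref{rad}) are $0$ and $\vartheta=1+2iK(r_+)/\Delta'(r_+)$.
At infinity they behave as $e^{2kr}$ times powers of $r$.
As usual \cite{leaver,mn}, the last condition is defined by continuation
in $\omega$, with a cut on the negative imaginary axis. For
$\im\omega<0$ it selects the solution that decays exponentially as
$\re r\to-\infty$ through the upper half-plane if $\re\omega>0$, and
through the lower half-plane if $\re\omega<0$. Each of these two
determinations extends analytically across the cut.

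A simultaneous change of sign of $\mu,\gamma_1,\gamma_2,g,S_1$ gives the
same perturbation up to sign. Modulo this symmetry, the highly damped
{\it prolate} regime is
\begin{equation}
\re k\to+\infty,\qquad \re\omega\ \text{ bounded},\qquad
\mu_0\equiv\mu-ab\,\omega\ \text{ bounded},
\label{reg}
\end{equation}
with $m$ fixed. In Kerr, $\mu^2-a^2\omega^2+2am\omega$ differs from the
usual eigenvalue ${}_sA_{lm}$ by a constant. So (\ref{reg}) generalizes
the condition ${}_sA_{lm}=O(|a\omega|)$ of \cite{bcy,kh,hat1}. All
estimates below are uniform once the two bounds in (\ref{reg}) are fixed.
By (\ref{eps}), the $\gamma_j$ are holomorphic in $1/k$ and $\mu_0$, and
$\gamma_1=\ep\gamma+O(1/k)$.

\section{Asymptotic expansion of the separation constant}
\label{angular}

Since $\gamma<b$, the function $Y_1$ has no zero on $-1\le x\le1$ for
large $k$. We may therefore eliminate $S_1$, which is regular whenever
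$S_2$ is. Put $S_2=Y_1^{1/2}\psi$ and $\chi=\gamma_1a\omega/Y_1$. Then
(\ref{ang}) becomes
\begin{align}
\Big\{\nabla^2&+a^2\omega^2x^2+\mu^2-a^2b^2\omega^2
+a\omega\left[2mb-(3+b)x+b\chi(1-x^2)\right]\nonumber\\
&-2-\chi(m+x)-\tfrac34\chi^2(1-x^2)\Big\}\psi=0,
\label{scal}
\end{align}
where $\nabla^2=\partial_x(1-x^2)\partial_x-(m+2x)^2/(1-x^2)$ is the
spin-weighted Laplacian, self-adjoint on $L^2(-1,1)$. The function $\chi$
is bounded, and $b\chi=\ep\gamma+O(1/k)$ at $x=0$. Dividing by $-ak$ we
obtain
\begin{equation}
\mathcal H\psi=E\psi,\qquad
\mathcal H=-\frac{\nabla^2}{ak}+akx^2+\mathcal V,\qquad
E=-i\left[2b(\mu_0+m)+\ep\gamma\right].
\end{equation}
The potential $\mathcal V$ is holomorphic in $x$ near $[-1,1]$, in $1/k$
and in $\mu_0$, and it is $O(|x|+1/|k|)$.

Let $N=a\,\re k$ and $\mathcal H_N=-\nabla^2/N+Nx^2$. This operator is
self-adjoint, with a single nondegenerate well. By the harmonic
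approximation \cite{simon}, its $L$-th eigenvalue tends to $2L+1$ as
$N\to\infty$. The difference $(ak/N)\mathcal H-\mathcal H_N$ is
multiplication by a function of size $O(|x|+1/N)$. Since
$-\nabla^2\ge0$, we have $N\|x\psi\|^2\le(\psi,\mathcal H_N\psi)$, and so
\begin{equation}
\left\|\left[(ak/N)\mathcal H-\mathcal H_N\right](\mathcal H_N+1)^{-1}\right\|
=O(N^{-1/2}).
\end{equation}
By the resolvent expansion, the spectrum of $\mathcal H$ in any fixed disc
consists of simple eigenvalues $E_L(k,\mu_0)=2L+1+o(1)$, one for each
oscillator level. They are holomorphic, and the resolvent is uniformly
bounded on the circles $|E-2L-1|=1$.

To expand $E_L$, rescale $x$ by $(ak)^{-1/2}$ as in Flammer's method
\cite{flammer}. Perturbation theory about the oscillator gives formal
series in $(ak)^{-1/2}$ for the eigenvalue and the eigenfunction. The
terms of the latter are polynomials times $e^{-akx^2/2}$. The perturbation
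of order $(ak)^{-j/2}$ has parity $(-1)^j$, so only integer powers of
$1/k$ occur in the eigenvalue. Truncate both series and cut off the
eigenfunction smoothly at $|x|=1/2$. For any $J$ this gives a normalized
$\tilde\psi$ and a number $\tilde E$ with
$\|(\mathcal H-\tilde E)\tilde\psi\|=O(k^{-J})$. The resolvent bound shows
that the spectral projection of $E_L$ is bounded and changes $\tilde\psi$
by $O(k^{-J})$. Applying it to $(\mathcal H-\tilde E)\tilde\psi$ gives
$E_L-\tilde E=O(k^{-J})$.

Finally, Rouch\'e's theorem shows that $E=E_L(k,\mu_0)$ has exactly one
solution $\mu_0(k)$ for each $L$ and $\ep$. This solution is holomorphic,
has a complete expansion in $1/k$, and satisfies
\begin{equation}
2b(\mu_0+m)+\ep\gamma=i(2L+1)+O(1/k).
\label{mu}
\end{equation}
There are no other angular eigenvalues in the regime (\ref{reg}).

\section{Analytical results}

The precise form of (i) is as follows.

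\medskip\noindent
{\bf Theorem.} {\it Fix $m$ and either determination of the outgoing
solution. For each $L\ge0$, each $\ep=\pm1$ and all large $n$, the
boundary value problem (\ref{ang}), (\ref{rad}) has a solution with
separation constant (\ref{mu}) and frequency (\ref{main}). For large
enough damping there are no other solutions in the regime (\ref{reg}).
The coefficients in (\ref{main}) are the same for both determinations.
In particular, if $-m\varpi+\ep\varpi_Q\ne0$, Eq.~(\ref{main}) describes
a sequence of QNMs on the physical sheet.}
\medskip

As in \cite{mn,kh}, we use the monodromy about $r_+$. We compute it on
paths that avoid all turning points, where the errors are easy to bound.

\subsection{A path between the horizons}

The function $q$ is strictly convex on the real line, with $q(0)\le0$,
$q'(0)>0$ and $q(r_-)>0$. It thus has two simple real zeros,
$r_1<0\le r_2<r_-$, and two complex zeros $r_c,\bar r_c$, with
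$\im r_c>0$. Let $p=\sqrt q/\Delta$. Call a path {\it progressive} if
$\re(p\,dr)$ is bounded below on it by a positive constant times
$|p\,dr|$.

We claim that there is a progressive path $\Gamma$, avoiding the zeros of
$q$, that comes from $\re r=-\infty$ in the upper half-plane, crosses the
real axis once, between $r_-$ and $r_+$, and goes to $\re r=+\infty$ in
the lower half-plane, with $p\to1$ at both ends.

Take the upper half of a large disc $|r|<R$, and remove small half-discs
about $r_\pm$. Its double cover, branched at $r_c$, is a topological
disc. On it
\begin{equation}
h=\re\int_{r_c}^rp\,dr
\end{equation}
is harmonic, is odd under the exchange of sheets, and has no interior
critical point except $r_c$. Follow the boundary from $-R$, starting on
the sheet where $\sqrt q>0$. The function $h$ increases from a large
negative value to a value $h_0$ at $r_1$, and is constant on $[r_1,r_2]$.
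Beyond $r_2$ we have $\sqrt q<0$. So $h$ decreases to a large negative
value near $r_-$, increases to a large positive value near $r_+$, and
decreases to a large negative value at $R$. On the large arc
$h=-\re r-2M\ln R+O(1)$, and it crosses zero once, monotonically, near
$iR$. We arrive at $-R$ on the other sheet, where the pattern repeats
with the opposite sign.

The key fact is that $h_0<0$. Half a circuit of the boundary, starting at
$r_1$, changes $h$ by $-2h_0$. Add to $p$ the function $\Lambda/\Delta$,
whose integral over this circuit vanishes by Cauchy's theorem. The sum is
bounded near $r_\pm$ and is $O(R^{-2})$ on the large arc. Letting the
small arcs shrink and $R$ grow, we find
\begin{equation}
-2h_0=\int_{r_1}^{r_2}\frac{\Lambda}{\Delta}\,dr
+\int_{\mathbb R\setminus[r_1,r_2]}\frac{a^2\,dr}{\Lambda+|q|^{1/2}}>0 .
\end{equation}

It follows that $h$ has exactly six zeros on the boundary of the double
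cover. Six arcs of the set $h=0$ leave the branch point. By the maximum
principle no two of them meet again, even on the boundary. They therefore
end at these six zeros and cut the disc into six sectors. Consider the
sector whose boundary contains the copy of $[r_1,r_2]$ on which $h=h_0$.
On its boundary $h=h_0/2$ at exactly two points. One lies near $iR$, with
$p\simeq1$, and the other lies in $(r_-,r_+)$. The sector contains no
critical point, so a level curve joins them.

The projection of this curve and its mirror image form a compact analytic
arc, which $\int p\,dr$ maps to a vertical segment. Tilting the segment
slightly about its midpoint makes the arc progressive from top to bottom.
Attach a horizontal half-line on the left at the top, and one on the right
at the bottom. On these $p=1+O(1/R)$, so the resulting path $\Gamma$
proves the claim.

We shall use two more progressive paths. The first, $\Gamma_0$, is the full
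horizontal line that extends the initial half-line of $\Gamma$. The second,
$\Gamma_1$, is the interval $(r_+,\infty)$ with $p>0$. Closing $\Gamma$
against $\Gamma_0$ on the far right gives a counterclockwise loop
$\mathcal C$, along which $\sqrt q$ is single valued. It encloses $r_+$,
but not $r_-$ or $[r_1,r_2]$. It also encloses $r_c$ and $\bar r_c$,
because $\sqrt q$ has opposite signs at its two real points.

\subsection{The quantization condition}

For $y=(f,(r-r_-)g)$, Eqs.~(\ref{rad}) read $y'=k\mathcal Ay$. The matrix
$\mathcal A$ is holomorphic in $1/k$ and $\mu_0$. It is rational in $r$,
regular at infinity, and its only singularities are simple poles at
$r_\pm$. With
\begin{equation}
X=\Lambda+(b-1)\Delta,\qquad \Pi=a^2b^2+\gamma^2\varrho^2,
\end{equation}
one checks that
\begin{equation}
X^2-\Delta\Pi=q,\qquad
P_1P_2=-k^2\Pi-k\left[2iab\mu_0+3(1+b)\varrho\right]+\mu_0^2.
\label{pp}
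\end{equation}
Hence the eigenvalues of $\mathcal A$ at $1/k=0$ are $\Lambda/\Delta\pm p$.
They are distinct along our three paths, including at infinity. The same
holds for $(r-r_+)\mathcal A$ at $r_+$.

We now use repeated diagonalization \cite{fedoryuk}. Conjugation by a
matrix of eigenvectors $T_0$ leaves the remainder $-T_0^{-1}T_0'$. This is
bounded, and it is $O(r^{-2})$ because $T_0$ is holomorphic at infinity.
Diagonalizing the whole new matrix gains a factor $1/k$ in the remainder,
and the step can be repeated. For any $J$ we obtain a matrix $T$, bounded
together with its inverse, that transforms the coefficient matrix into
\begin{equation}
\mathrm{diag}(\lambda_+,\lambda_-)+\mathcal E,\qquad
\lambda_+-\lambda_-=2kp\,[1+O(1/k)],\qquad
\mathcal E=O\!\left(k^{-J}(1+|r|)^{-2}\right).
\end{equation}
Since the eigenvalues are single valued near $\Gamma\cup\Gamma_0$, infinity
included, $T$ can be chosen single valued there. On each path put
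$y=e^{\int\lambda_+dr}\,T\mathbf t$ and solve
\begin{equation}
\mathbf t(r)=\binom10+\int^r
\mathrm{diag}\Big(1,\,e^{-\int_{\tilde r}^r(\lambda_+-\lambda_-)}\Big)
\mathcal E(\tilde r)\,\mathbf t(\tilde r)\,d\tilde r,
\label{volt}
\end{equation}
integrating from the initial end. The exponential has modulus at most one,
because the path is progressive and $\arg k\to0$. The iteration therefore
converges, holomorphically in the parameters, and gives
$\mathbf t=(1,0)+O(k^{-J})$ on the whole path.

For any solution $y$, let $d(y)$ be the coefficient of its growing
asymptotic form, $e^{2kr}$ times a power of $r$, as $\re r\to+\infty$.
This linear functional is the same on all horizontal lines.

On $\Gamma_1$, Eq.~(\ref{volt}) gives a solution $y_+$ that vanishes at
$r_+$ and has $d(y_+)\ne0$. Since $\re\vartheta>0$, it is the Frobenius
solution with exponent $\vartheta$. One turn about $r_+$ changes any
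solution by a multiple of $y_+$, and this remains true when $\vartheta$ is
an integer. All solutions are bounded at $r_+$, so a solution is analytic
there exactly when this multiple vanishes.

On $\Gamma$ and $\Gamma_0$, Eq.~(\ref{volt}) gives two continuations
$y_\Gamma$ and $y_{\Gamma_0}$ of the outgoing solution for $\re\omega>0$.
They differ by one turn about $r_+$. Since $d(y_+)\neq0$, the exact QNM
condition is
\begin{equation}
\mathcal M\equiv\frac{d(y_\Gamma)}{d(y_{\Gamma_0})}=1,
\qquad\text{where}\qquad
\mathcal M=\exp\Big(\oint_{\mathcal C}\lambda_+dr\Big)\left[1+O(k^{-J})\right].
\label{qc}
\end{equation}
For the other determination we use the mirror images of $\Gamma$ and
$\Gamma_0$. This only reverses the orientation of $\mathcal C$, so the
condition is unchanged to all orders.

\subsection{Evaluation of the monodromy}

The exponential in (\ref{qc}) is the monodromy of the approximate solution
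obtained by setting $\mathbf t=(1,0)$. We can read it off from the first
component, moving $\mathcal C$ slightly to avoid isolated zeros. The
logarithmic derivative of that component is fixed order by order by the
Riccati equation for $\rho=f'/f+k(b-1)$. From (\ref{rad}), this is
\begin{equation}
\Delta\rho^2-2(kX-iam)\rho-P_1P_2
+\Delta\rho\Big(\ln\frac{\rho}{\Delta P_1}\Big)'=0.
\label{ric}
\end{equation}
Insert $\rho=k\rho_0+\rho_1+\rho_2/k+\dots$ and use (\ref{pp}). Then
$\rho_0=(X+\sqrt q)/\Delta$, and each later term is found by a division by
$2\sqrt q$. With $\hat P=iab+\ep\gamma\varrho$, the next one is given by
\begin{equation}
-2\sqrt q\,\rho_1=2iab\mu_0+3(1+b)\varrho+X'+\frac{q'}{2\sqrt q}
+(X+\sqrt q)\Big(\frac{2iam-2\Delta'}{\Delta}-\frac{\hat P'}{\hat P}\Big).
\label{rho1}
\end{equation}

Most of this is a logarithmic derivative. First,
\begin{equation}
3(1+b)\varrho+X'-\frac{2X\Delta'}\Delta
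=(b-1)(r-M)+8r-\frac{2\Lambda\Delta'}{\Delta}
=(b-1)(r-M)+2\sqrt q\,\Big[\ln\frac{(\Lambda+\sqrt q)^2}{\Delta}\Big]'.
\label{id1}
\end{equation}
Next, for $Q>0$ let $\Xi=r^2+i\ep aM\varrho/Q$, and let
$r_a=r_0-i\ep ab/\gamma$ be the zero of $\hat P$. Expanding both sides
shows that
\[
\Xi^2-q=\frac{2i\ep aM}{Q}\,r^2(r-r_a),\qquad
X+\Xi=\left[(1+b)\varrho-i\ep a\gamma\right](r-r_a).
\]
The first of these identities gives
\[
\Big[\ln\frac{\Xi+\sqrt q}{r}\Big]'=\frac1{2(r-r_a)}
+\frac1{\sqrt q}\Big[r+\frac{i\ep aQ}r-\frac{\Xi}{2(r-r_a)}\Big].
\]
The second, together with $(1+b)\varrho=2r+(b-1)(r-M)$, turns this into
\begin{equation}
\frac{1}{2\sqrt q}\Big[(X+\sqrt q)\frac{\hat P'}{\hat P}
+i\ep a\gamma-(b-1)(r-M)\Big]
=\Big[\ln\frac{\Xi+\sqrt q}{r}\Big]'-\frac{i\ep aQ}{r\sqrt q}.
\label{id2}
\end{equation}
The constant $i\ep a\gamma$ needed here is exactly the one supplied by the
angular eigenvalue (\ref{mu}). Combining (\ref{mu}) with
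(\ref{rho1})--(\ref{id2}), we obtain
\begin{align}
\frac{f'}f&=\frac{iK}\Delta+\frac{\mathcal F}{\sqrt q}
+\Big[\ln\frac{\Delta^2(\Xi+\sqrt q)}{r\,q^{1/4}(\Lambda+\sqrt q)^2}\Big]'
+O(1/k),
\label{wkb}\\
\mathcal F&=\frac{kq}{\Delta}+iam\,\frac{Q^2-2Mr}{\Delta}
+a\left(L+\tfrac12\right)-\frac{i\ep aQ}{r}.
\label{F}
\end{align}
For $Q=0$ the left side of (\ref{id2}) vanishes, and the factor
$(\Xi+\sqrt q)/r$ is omitted.

The argument of the logarithm in (\ref{wkb}) changes sign around
$\mathcal C$, because $\mathcal C$ encloses two zeros of $q$. To integrate
the first two terms, push $\mathcal C$ outwards. At $r_-$ we have
$\sqrt q=-\Lambda$, and their poles cancel. At infinity the coefficient of
$1/r$ in their sum is $4Mk$. On the upper and lower edges of $[r_1,r_2]$
we have $\sqrt q=\mp i\sqrt{-q}$, so this cut contributes
$2\pi i\av{\mathcal F}$. The two half residues at $r=0$ cancel, which
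leaves the principal value. For a suitable branch of the logarithm, then,
\begin{equation}
\frac{\ln\mathcal M}{2\pi i}
=\frac i\delta\left(\omega+m\varpi-\ep\varpi_Q\right)
+\left(L+\tfrac12\right)a\av1-\tfrac12+O(1/k).
\label{phase}
\end{equation}
By (\ref{qc}) and Sec.~\ref{angular}, the remainder is holomorphic and has
a complete expansion in $1/k$.

On $(r_1,r_2)$ we have $a^2\Delta=\Lambda^2-q$, and hence
$0<\sqrt{-q}/\Delta<a/\sqrt\Delta<a^2/\Lambda$. Integration gives
$4M-a<1/\delta<4M$, so the linear term in (\ref{phase}) does not vanish.
By Rouch\'e's theorem, (\ref{phase}) takes each large integer value $n$
exactly once. Reversion of the series gives (\ref{main}), and the theorem
is proved. On the same interval $a^2(Q^2-2Mr)=r^4+a^2r^2-q>0$, so
$\varpi>0$. This completes (i).

\subsection{Positivity of the splitting}

Let $Q>0$, so that $r_1<0<r_2$. Since $q(-r_2)=-4Ma^2r_2<0$, we have
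$r_1<-r_2$. The zeros of $q$ sum to zero, so $\re r_c>0$. For real $r$,
\[
-q=(r-r_1)(r_2-r)\,|r-r_c|^2 .
\]
Pair each $r\in(0,r_2)$ with the point $\tilde r\in(r_1,0)$ defined by
\begin{equation}
\frac1r+\frac1{\tilde r}=\frac1{r_1}+\frac1{r_2}.
\label{pair}
\end{equation}
In the variable $1/r$ this map is a reflection, and it preserves the
measure
\[
\frac{|dr|}{|r|\sqrt{(r-r_1)(r_2-r)}}
=\frac{|d(1/r)|}{\sqrt{|r_1r_2|\,(1/r-1/r_1)(1/r-1/r_2)}}.
\]
Moreover $\tilde r/r\to-1$ as $r\to0$. The principal value therefore
becomes an ordinary integral,
\begin{equation}
\av{\frac1r}=\frac1\pi\int_0^{r_2}
\left(\frac1{|r-r_c|}-\frac1{|\tilde r-r_c|}\right)
\frac{dr}{r\sqrt{(r-r_1)(r_2-r)}}.
\end{equation}
The right side of (\ref{pair}) is positive, so $\tilde r<-r$. Hence
$|\tilde r-r_c|^2-|r-r_c|^2=(\tilde r-r)(\tilde r+r-2\re r_c)>0$. The
integrand is positive, which proves (ii).

The new term has a simple interpretation, which the proof does not use. A
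background electric field converts gravitational and electromagnetic waves
into each other along a ray, as Gerlach described for a static hole
\cite{gerlach}. Highly damped modes correspond to complex equatorial rays
\cite{kh,kn}. On such a ray the field is $Q/r^2$, the momentum transverse
to it is $a\omega/r$, and the affine parameter advances by
$r^2dr/(\omega\sqrt q)$. Their product is the phase $aQ\,dr/(r\sqrt q)$
that appears in (\ref{wkb}) and (\ref{F}).

\subsection{Small charge}

In Kerr the gravitational and electromagnetic frequencies with the same
labels differ only by $O(1/n)$. To see how the splitting develops, fix
$M,a,m,L$ and let $n\to\infty$ with $nQ$ fixed. In this subsection $\delta$
and $\av{\,\cdot\,}$ take their Kerr values. Put $Q_n=3M/(2a\delta n)$ and
assume $Q\ne Q_n$. We show that
\begin{equation}
\omega_n^{+}-\omega_n^{-}
=\frac{2\delta\av{r^2}}{aM}\sqrt{Q^2-Q_n^2}+O(n^{-2}),
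\label{cross}
\end{equation}
where the choice of square root fixes the labels $\pm$.

Write $k=n\delta+k_0$, with $k_0$ and $\mu_0$ bounded. Then
$\eta^2+\gamma^2=4(Q^2-Q_n^2)/M^2+O(n^{-3})$, and the leading term does not
vanish. By (\ref{eps}), the $\gamma_j$ are $O(1/n)$ and holomorphic in
$1/n$, $k_0$ and $\mu_0$. The arguments above therefore apply with $1/n$ as
the small parameter and with the Kerr paths $\Gamma$, $\Gamma_0$. Each
$\ep$ gives one solution, which has the Kerr leading terms and a complete
expansion in $1/n$.

Let $[\,\cdot\,]$ denote the value for $\ep=+1$ minus the value for
$\ep=-1$. Then
\[
[\gamma_1]=\frac4M\sqrt{Q^2-Q_n^2}+O(n^{-2}).
\]
At given $k$ and $\mu$, Eq.~(\ref{scal}) depends on $\ep$ only through
$\chi=\gamma_1+O(n^{-2})$. Since $x^2=O(1/n)$ on the oscillator scale, this
gives $[\mu_0]=-[\gamma_1]/2+O(n^{-2})$. Equation (\ref{ric}) depends on
$\ep$ only through $\mu_0$ and $P_1'/P_1=\gamma_1/(ia)+O(n^{-2})$.
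Linearizing it at fixed $k$, we find
\[
[\rho]=\frac1{2\sqrt q}\Big(-2ia[\mu_0]+\frac{\Lambda+\sqrt q}{ia}[\gamma_1]\Big)+O(n^{-2})
=\frac{[\gamma_1]}{2ia}\Big(1+\frac{r^2}{\sqrt q}\Big)+O(n^{-2}).
\]
The function $r^2/\sqrt q$ has no residue at infinity. So (\ref{phase})
changes by $[\gamma_1]\av{r^2}/(2ia)$, and this must be cancelled by
$i[\omega]/\delta$. Equation (\ref{cross}) follows.

The leading difference is imaginary for $Q<Q_n$ and real for $Q>Q_n$,
which is statement (iii). As a check, integrate
$(\sqrt q/r)'=(r^2-Ma^2/r+a^2Q^2/r^2)/\sqrt q$ around $[r_1,r_2]$. This
gives $\varpi_Q=\delta\av{r^2}Q/(aM)+O(Q^3)$, so for $Q\gg Q_n$ the leading
term of (\ref{cross}) matches the splitting $2\varpi_Q$ of (\ref{main}).

\section{Conclusions}

We have obtained the highly damped prolate spectrum of the coupled
gravitational and electromagnetic perturbations for all rotating
subextremal Kerr-Newman black holes. We found that:

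(i) The frequencies have the complete expansion (\ref{main}) in integer
powers of $1/n$. Their spacing is the same as for a scalar field.

(ii) Their real parts tend to $-m\varpi\pm\varpi_Q$, independently of $L$,
and $\varpi_Q>0$ for $Q>0$. In particular, the axisymmetric modes stay at a
nonzero distance from the imaginary axis.

(iii) For small charge the real parts begin to separate at
$n=3M/(2aQ\delta)$, which is roughly $6M^2/(aQ)$.

The independence of the perturbing field observed in \cite{bcy} thus fails
as soon as a rotating hole carries any charge. An argument that ties the
area spectrum to the asymptotic real part must choose between different
frequencies of the same geometry. Arguments based on the spacing do not
face this choice.

We have not treated extremal holes, nor the analogues of the anomalous and
oblate Kerr branches \cite{vc,ckb}, which lie outside (\ref{reg}). Our
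uniqueness statement concerns separated modes, and we have not related $L$
and $n$ to the labels obtained by continuation from $a=0$. When
$-m\varpi+\ep\varpi_Q=0$, the theorem locates the zeros for both
determinations of the outgoing solution, but we have not decided on which
side of the cut they lie.

\end{document}
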